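\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\gnp}{G(n,p)}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
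\newcommand{\cP}{\mathcal{P}}

\title{The monochromatic tree partition number\\ of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal and DeBiasio (2017) asked how many monochromatic trees are needed to cover, or to partition, the vertices of an $r$-edge-colored random graph $\gnp$. Much is now known about covers, but for $r\ge3$ little is known about partitions.

We show that if $p\ge\bfrac{C\log n}{n}^{1/r}$, then a.a.s.\ every $r$-coloring of $\gnp$ has a partition into $O(r^2\log r)$ monochromatic trees. Both the density and the number of trees are optimal up to constant factors, although $r^2$ trees suffice for a cover. For larger $p$ we obtain partitions of the same order as the best known covers. We also show that $r$ trees suffice once $p\ge\bfrac{C\log n}{n}^{1/k}$ with $k=O(r^42^r)$, where $k$ is optimal up to a factor polynomial in $r$. Along the way we prove that the maximum tree partition number of an $r$-colored graph with independence number $\alpha$ is $\Theta(\alpha r\log r)$. In particular, the tree partition conjecture of Erd\H{o}s, Gy\'arf\'as, and Pyber (1991) fails by a factor of order $\log r$.
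\end{abstract}

\section{Introduction}

The \textbf{tree partition number} $\tp_r(G)$ of a graph $G$ is the least $t$ such that, however the edges of $G$ are colored with $r$ colors, at most $t$ vertex-disjoint monochromatic trees cover $V(G)$. A single vertex counts as a tree. If the trees may overlap, we obtain the \textbf{tree cover number} $\tc_r(G)$.

The monochromatic stars centered at the vertices of a maximal independent set show that $\tc_r(G)\le r\alpha(G)$. Ryser's conjecture asserts that $r$ can be replaced by $r-1$ here. For complete graphs, the following stronger statement was proposed in \cite{EGP}.

\begin{conjecture}[Erd\H{o}s, Gy\'arf\'as, Pyber 1991]\label{con:EGP}
For all $r\ge2$ and all $n$, $\tp_r(K_n)\le r-1$.
\end{conjecture}

This holds for $r\le3$ \cite{EGP}, and Haxell and Kohayakawa \cite{HK} proved that $\tp_r(K_n)\le r$ when $n$ is large in terms of $r$. Fujita, Furuya, Gy\'arf\'as, and T\'oth \cite{FFGT} conjectured more generally that $\tp_r(G)\le(r-1)\alpha(G)$. The recently announced counterexamples to Ryser's conjecture \cite{OAI} show that $r$ trees can be necessary in a complete graph. Since $\tc_r(K_n)\le r$, no argument about covers can give more. In the other direction, S\'ark\"ozy's theorem on cycles \cite{Sar} gives $\tp_r(G)=O((\alpha r)^2\log(\alpha r))$, where $\alpha=\alpha(G)$. We determine the correct order of magnitude.

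\begin{theorem}\label{thm:alpha}~
\begin{enumerate}
\item For all $r\ge2$ and all graphs $G$, $\tp_r(G)\le\alpha(G)\,r(\log r+12)$.
\item For all large $r$ there is $N\le r^{3/2}$ such that $\tp_r(K_N)\ge10^{-5}r\log r$.
\end{enumerate}
\end{theorem}

Disjoint copies of $K_N$ show that (i) is tight up to a constant factor for every value of $\alpha(G)$. For partitions into paths, Li and Wang \cite{LW} recently obtained the lower bound $(1-o(1))r\log\log r$, with examples that can be made arbitrarily large.

\subsection{Large minimum degree}

Bal and DeBiasio \cite{BD} proved that every large $r$-colored graph with $\delta(G)\ge(1-\epsilon)n$, where $\epsilon<\frac1{er!}$, has a partition into monochromatic trees of distinct colors. They showed that this fails for $\epsilon>2^{-r}$ and conjectured that it holds for $\epsilon=2^{-r}$. Buci\'c, Kor\'andi, and Sudakov \cite{BKS} proved the conjecture for covers. For partitions we come within a polynomial factor, and we need only an assumption on common neighborhoods.

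\begin{theorem}\label{thm:common}
There is an absolute constant $C_0$ such that for all $k\ge r\ge2$ there exist $C$ and $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices in which every $k$ vertices have at least $C\log n$ common neighbors.
\begin{enumerate}
\item If $3r\le k\le e^r$, then $\tp_r(G)=O\left(\frac{r^2}{\log k}\log\frac{2r}{\log k}\right)$.
\item If $k\ge C_0r^42^r$, then every $r$-coloring of $G$ has a partition into at most $r$ monochromatic trees of distinct colors.
\end{enumerate}
\end{theorem}

If $\delta(G)\ge(1-\frac1{2k})n$, then every $k$ vertices have at least $n/2$ common neighbors. This gives the following.

\begin{corollary}
For all $r\ge2$ and large $n$, every $r$-colored graph $G$ on $n$ vertices with $\delta(G)\ge\left(1-\frac1{2C_0r^42^r}\right)n$ has a partition into monochromatic trees of distinct colors.
\end{corollary}

\subsection{Random graphs}

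The study of these parameters in $\gnp$ began with the following result from \cite{BD}.

\begin{theorem}[Bal, DeBiasio 2017]\label{thm:BD}
For each $r\ge2$ there is $C$ such that a.a.s.
\begin{enumerate}
\item $\tp_2(\gnp)\le2$ when $p\ge\bfrac{27\log n}{n}^{1/3}$;
\item $\tc_r(\gnp)\le r^2$ when $p\ge\bfrac{C\log n}{n}^{1/(r+1)}$;
\item in every $r$-coloring, $r$ disjoint monochromatic trees miss at most $9r\log n/p$ vertices when $p\ge\bfrac{C\log n}{n}^{1/r}$;
\item $\tc_r(\gnp)\to\infty$ when $p=o\big((\log n/n)^{1/r}\big)$.
\end{enumerate}
\end{theorem}

Their main open problem was to eliminate the missed vertices in (iii). For $r\ge3$ they asked for any nontrivial bound on $p$ which guarantees $\tp_r(\gnp)\le r$.

Kohayakawa, Mota, and Schacht \cite{KMS} showed that the threshold for $r=2$ is $(\log n/n)^{1/2}$. They also presented an example of Ebsen, Mota, and Schnitzer showing that the exponent $1/r$ is not enough for $r\ge3$. Later progress has mostly concerned covers. Buci\'c, Kor\'andi, and Sudakov \cite{BKS} located the threshold for $\tc_r(\gnp)\le r$ between $(\log n/n)^{\sqrt r/2^{r-2}}$ and $(\log n/n)^{1/2^r}$. For $r<k\le2^r$ they proved that a.a.s.
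\begin{equation}\label{eq:BKS}
\frac{r^2}{20\log k}\le\tc_r(\gnp)\le\frac{16r^2\log r}{\log k}
\quad\text{if}\quad
\Big(\tfrac{C\log n}{n}\Big)^{\frac1k}<p<\Big(\tfrac{c\log n}{n}\Big)^{\frac1{k+1}},
\end{equation}
and that $\tc_r(\gnp)=\Theta(r^2)$ when $k=O(r)$. Brada\v{c} and Buci\'c \cite{BB} showed that $\tc_r(\gnp)\le r^2$ already for $p\ge(C\log n/n)^{1/r}$, and that the threshold for $\tc_3(\gnp)\le3$ is $(\log n/n)^{1/4}$.

For partitions with $r\ge3$, the best result we know of is due to Lang and Lo \cite{LL}: if $p\ge(C\log n/n)^{1/(2r)}$, then $O(r^4\log r)$ cycles suffice. As far as we know, $\tp_r(\gnp)\le r$ had been established only for $p$ close to $1$, by way of minimum degree. Our main results are the following.

\begin{theorem}\label{thm:main}
For all $k\ge r\ge2$ there is $C$ such that if $p\ge\bfrac{C\log n}{n}^{1/k}$, then a.a.s.
\begin{enumerate}
\item $\tp_r(\gnp)\le3r^2(\log r+12)$;
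\item $\tp_r(\gnp)=O\left(\frac{r^2}{\log k}\log\frac{2r}{\log k}\right)$, provided $3r\le k\le e^r$;
\item $\tp_r(\gnp)\le r$, provided $k\ge C_0r^42^r$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:low}
For every integer $d\ge1$ and all sufficiently large $r$, there is $c>0$ such that if $p\le\bfrac{c\log n}{n}^{1/(r+d)}$, then a.a.s.\ $\tp_r(\gnp)\ge10^{-6}d^{-1}r^2\log r$.
\end{theorem}

Together with Theorem \ref{thm:BD}(iv), these results show that the tree partition number becomes bounded at $p=(\log n/n)^{1/r}$ and that its value just above this threshold is $\Theta(r^2\log r)$. So partitions need more trees than covers by an unbounded factor. The extra factor has disappeared by $k=3r$: for $3r\le k=O(r)$, both parameters are $\Theta(r^2)$. Part (ii) of Theorem \ref{thm:main} extends the upper bound in \eqref{eq:BKS} to partitions, up to a constant factor. Part (iii) answers the question of Bal and DeBiasio. With the lower bound from \cite{BKS}, it shows that the threshold for $\tp_r(\gnp)\le r$ is $n^{-2^{-r+O(\log r)}}$. The gaps that remain are listed in Section \ref{sec:open}.

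\section{Overview and notation}

\subsection{Overview}

Section \ref{sec:examples} contains the constructions. We first color a complete graph so that every efficient cover must use some vertices in many trees. We then show how to plant about $r$ copies of this coloring in a sparse graph.

For the upper bounds, we keep the trees disjoint by giving each vertex a label, which is the only color in which it may be used to connect other vertices. In Section \ref{sec:multi} we show that, in a colored multigraph satisfying a suitable local condition, a few connected sets respecting the labels dominate all vertices. In Section \ref{sec:robust} we associate with a colored graph $G$ a multigraph of robustly connected pairs, and we convert dominating sets in this multigraph into tree partitions of $G$. Section \ref{sec:randomlem} bounds the independence number of this multigraph when $G$ is random, and Section \ref{sec:proofs} deduces Theorems \ref{thm:main} and \ref{thm:low}.

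\subsection{Notation}

An \textbf{$r$-colored multigraph} $\Gamma$ is a sequence of graphs $\Gamma_1,\dots,\Gamma_r$ on a common finite vertex set $V$, and $\alpha(\Gamma)$ is the independence number of their union. We say that $\Gamma$ has \textbf{property $\cK_k$} if every set of at most $k$ vertices can be partitioned into possibly empty sets $A_1,\dots,A_r$ with $A_i$ a clique of $\Gamma_i$. If $k>r$, this implies $\alpha(\Gamma)\le r$.

A \textbf{core} of color $i$ is a nonempty set $D\subseteq V$ such that $\Gamma_i[D]$ is connected. It \textbf{dominates} the vertices of $D$ and their neighbors in $\Gamma_i$. A \textbf{labeling} is a map $f:V\to[r]$, and a core of color $i$ \textbf{agrees} with $f$ if all its vertices have label $i$. A \textbf{$q$-random} subset contains each element independently with probability $q$.

Logarithms are natural unless a base is given. In bounds involving $r$, the constants implicit in $O$, $\Omega$, and $\Theta$ are absolute. In statements which hold a.a.s., $n\to\infty$ while $r$ and $k$ are fixed. We use the Chernoff bounds in the following form. If $X$ is a sum of independent random variables with values in $[0,B]$, then $\Prob[X\ge2\mu]\le e^{-\mu/(3B)}$ for $\mu\ge\E X$, and $\Prob[X\le(1-\epsilon)\mu]\le e^{-\epsilon^2\mu/(2B)}$ for $0\le\mu\le\E X$ and $0<\epsilon<1$.

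\section{Examples and observations}\label{sec:examples}

\subsection{Complete graphs with large tree partition number}

Our construction combines two ideas from elsewhere. The sets $H(v)$ and $Q(v)$ below are a variant of the set-pair system which Pabbaraju \cite{Pab} introduced for the Alon--Saks--Seymour problem. The device of letting each vertex assign distinct random colors to classes of other vertices, so that many vertices escape any small family of components, appears in the work of Li and Wang \cite{LW} on paths.

\begin{proof}[Proof of Theorem \ref{thm:alpha}(ii)]
Let $r$ be large and set
\[
\ell=4\floor{\tfrac18\log_2r},\qquad b=\floor{\frac r{100}},\qquad h=\floor{\frac r{2\ell}},\qquad T=\frac{\ell b}{100}.
\]
Then $2^\ell\le\sqrt r$, $h\ge40b/\ell$, and $T\ge10^{-5}r\log r$. The vertices are the pairs $(i,P)$ with $i\in[b]$ and $P\in\binom{[\ell]}{\ell/2}$. Those with first coordinate $i$ form \emph{bucket} $i$. There are $N\le b2^\ell\le r^{3/2}$ vertices. We will color $K_N$ so that it has no partition into at most $T$ monochromatic trees.

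\medskip\noindent\textbf{Step 1: Palettes and orders.}
Fix $S_1,\dots,S_b\subseteq[h]$ such that $|S_j\setminus S_i|\ge h/5$ for all $i\ne j$. By the Chernoff bound, independent $\frac12$-random subsets have this property with probability $1-o(1)$.

For each unordered pair $\{i,j\}\subseteq[b]$, independently choose a uniformly random linear order $\preceq_{ij}$ of $[\ell]$. For $v=(i,P)$ let
\[
H(v)=\{i\}\times P,\qquad Q(v)=\{(j,t)\in[b]\times[\ell]: j\ne i\text{ and }t\preceq_{ij}t'\text{ for all }t'\in P\}.
\]
If $u=(j,P')$ with $j\neq i$, then the first element of $P\cup P'$ under $\preceq_{ij}$ shows that
\begin{equation}\label{eq:cross}
H(u)\cap Q(v)\ne\emptyset\quad\text{or}\quad H(v)\cap Q(u)\ne\emptyset.
\end{equation}
Call a function $w:[b]\times[\ell]\to\{0,1,\dots,2^\ell\}$ \emph{admissible} if its values sum to at most $T$, and write $w(Q)=\sum_{x\in Q}w(x)$. We claim that the orders can be chosen so that
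\begin{enumerate}[label=(\alph*)]
\item for all $v$ and $t$, at most $4b/\ell$ indices $j$ satisfy $(j,t)\in Q(v)$, and
\item for every admissible $w$ and every choice of a vertex $v_i$ in each bucket $i$, we have $\sum_iw(Q(v_i))\le4bT/\ell$.
\end{enumerate}
For $v=(i,P)$ and $j\ne i$ we have $\Prob[(j,t)\in Q(v)]=1/|P\cup\{t\}|\le2/\ell$. So (a) fails with probability at most $N\ell e^{-2b/(3\ell)}=o(1)$. The sum in (b) has expectation at most $2bT/\ell$. It is a sum of independent terms in $[0,2\ell2^\ell]$, one for each pair $\{i,j\}$. Hence it exceeds $4bT/\ell$ with probability at most
\[
\exp\left(-\frac{bT}{3\ell^22^\ell}\right)=\exp\left(-\Omega(r^{3/2}/\log r)\right).
\]
There are only $\exp(O(r\log^2r))$ choices of $w$ and $v_1,\dots,v_b$, which proves the claim. Fix such orders.

\medskip\noindent\textbf{Step 2: The coloring.}
Independently for each $v=(i,P)$, go through the elements $(j,t)$ of $Q(v)$ one at a time. Choose $\phi_v(j,t)$ uniformly from the elements of $S_j\setminus S_i$ which have not already been chosen as $\phi_v(j',t)$ for some $j'$. By (a), there are always at least $h/5-4b/\ell\ge h/10$ options.

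If $u$ and $v$ are in different buckets, then by \eqref{eq:cross} we may name them so that there is some $(j,t)\in H(u)\cap Q(v)$. Choose one, and give $uv$ the color $(t,\phi_v(j,t))\in[\ell]\times[h]$. Color the edges inside the buckets with $2^\ell$ further colors, each forming a matching. In all we use at most $\ell h+2^\ell\le r$ colors.

For each triple $(j,t,z)$ with $z\in S_j$ we define a \emph{block}. Its \emph{heads} are the vertices $u$ with $(j,t)\in H(u)$, and its \emph{tails} are the vertices $v$ with $(j,t)\in Q(v)$ and $\phi_v(j,t)=z$. Every edge of color $(t,z)$ joins a head and a tail of some block $(j,t,z)$. For fixed $(t,z)$ these blocks are vertex-disjoint. Indeed, consider a vertex in bucket $i$. If $z\in S_i$, then it is not a tail, and it can be a head only for $j=i$. If $z\notin S_i$, then it is not a head, and it is a tail for at most one $j$.

For a family $\cB$ of blocks, let $w_{\cB}(j,t)=|\{z:(j,t,z)\in\cB\}|$. Suppose there is a partition into at most $T$ monochromatic trees. Each tree with at least three vertices lies in one block $(j,t,z)$ of its color and contains a head of that block, which belongs to bucket $j$. Let $\cB$ be the family of these blocks. As the trees are disjoint and a bucket has at most $2^\ell$ vertices, $w_\cB$ is admissible. Moreover, $\cB$ covers all but at most $2T$ vertices. It remains to show that with positive probability no such family exists.

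\medskip\noindent\textbf{Step 3: Admissible families miss many vertices.}
Fix a set $\cB$ of triples such that $w=w_\cB$ is admissible. Call bucket $i$ \emph{light} if $w(i,t)>0$ for at most $\ell/4$ values of $t$, and $w(Q(v))\le8T/\ell$ for all $v$ in the bucket. The first condition fails for at most $4T/\ell=b/25$ buckets. By (b), the second fails for at most $b/2$ buckets. So at least $b/4$ buckets are light.

A light bucket contains at least $\binom{3\ell/4}{\ell/2}\ge3^{\ell/4}$ vertices which are not heads of any block in $\cB$. Since $10w(x)/h\le1/2$ for all $x$, the probability that such a vertex $v$ is not a tail of any block in $\cB$ is at least
\[
\prod_{x\in Q(v)}\left(1-\frac{10w(x)}h\right)\ge\exp\left(-\frac{20w(Q(v))}h\right)\ge\exp\left(-\frac{160T}{\ell h}\right)\ge e^{-\ell/25}.
\]
These events are independent for different $v$, and the expected number that occur is at least $\frac b43^{\ell/4}e^{-\ell/25}\ge\frac b4e^{\ell/5}\ge r^{1.1}$. As $2T\le r^{1.1}/2$, the probability that $\cB$ misses at most $2T$ vertices is at most $\exp(-r^{1.1}/8)$. There are at most $(r^2+1)^T=\exp(O(r\log^2r))$ choices of $\cB$, so a union bound completes the proof.
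\end{proof}

\subsection{Planting the example in a sparse graph}

The next observation adapts the lower bound arguments for covers in \cite{BD,BKS}.

\begin{observation}\label{obs:plant}
Let $1\le d<r$, let $r'=\floor{(r-1)/d}$, and suppose $(r-d)N\ge r+d$. If $G$ has an independent set $S$ of size $(r-d)N$ such that every vertex has at most $r+d-1$ neighbors in $S$, then $\tp_r(G)\ge(r-d)\,\tp_{r'}(K_N)$.
\end{observation}

\begin{proof}
Split $S$ into $r-d$ groups of size $N$. On each group place an auxiliary $r'$-colored $K_N$ which needs $\tp_{r'}(K_N)$ trees. Identify $[r']\times[d]$ with a subset of $[r-1]$, and give all edges of $G-S$ the color $r$.

For $v\notin S$, extend $N(v)\cap S$ to a set $S_v\subseteq S$ of size $r+d-1$. Among any $r-d+1$ vertices of $S$, two lie in the same group. So we can greedily find $d$ disjoint pairs in $S_v$, each inside a group. If the $j$th pair has auxiliary color $c$, assign the color $(c,j)$ to both its vertices. Assign the other $r-d-1$ colors of $[r-1]$ bijectively to the other $r-d-1$ vertices of $S_v$. Each edge from $v$ to $S$ receives the color assigned to its end in $S$.

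Two consecutive vertices of $S$ on a monochromatic path must form one of the pairs chosen for some $v$. In that case the path has color $(c,j)$, where $c$ is the auxiliary color of the pair. So every monochromatic tree meeting $S$ meets it in a subset of one group which is connected in one auxiliary color. Thus each group requires $\tp_{r'}(K_N)$ trees of its own.
\end{proof}

\section{Dominating cores in colored multigraphs}\label{sec:multi}

Throughout this section $r\ge2$ and $\Gamma$ is an $r$-colored multigraph on $V$. The following observation explains our interest in cores.

\begin{observation}\label{obs:cores}
Suppose a family $\cD$ of cores agrees with a labeling $f$ and dominates $V$. Then $V$ can be partitioned into monochromatic trees of $\Gamma$ so that, in each color, there are at most as many trees as cores in $\cD$.
\end{observation}

\begin{proof}
Replace each core of color $i$ by the component of $\Gamma_i[f^{-1}(i)]$ containing it. Any two of these components are equal or disjoint. Take a spanning tree of each, and attach the remaining vertices as leaves.
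\end{proof}

\subsection{Bounded independence number}

Our first lemma is in the spirit of the sampling lemma of Karger, Klein, and Tarjan \cite{KKT}.

\begin{lemma}\label{lem:sample}
Suppose $\alpha(\Gamma)\le a$, and let $f$ be a uniformly random labeling. With probability at least $1/2$, there are at most $8ar$ cores which agree with $f$ and dominate all but at most $9ar^2$ vertices.
\end{lemma}

\begin{proof}
Fix a nonempty set $U\subseteq V$ and let $H_i=\Gamma_i[U\cap f^{-1}(i)]$. For $x\in U$, let $\cD_i(x)$ be the set of components of $H_i-x$ which contain a $\Gamma_i$-neighbor of $x$, regarded as cores of color $i$. Let $L_i(x)$ be the set of $\Gamma_i$-neighbors of $x$ in $U$ which these cores do not dominate.

The family $\cD_i(x)$ is independent of $f(x)$. If $f(x)=i$, then $|\cD_i(x)|$ is at most the degree of $x$ in any maximal spanning forest of $H_i$. Therefore
\[
\frac1r\sum_{x\in U}\E|\cD_i(x)|\le2\,\E|V(H_i)|=\frac{2|U|}r.
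\]
If $v\in L_i(x)$, then $\Gamma_i$ has no $x$--$v$ path of length at least two with interior in $V(H_i)$. The latter event is independent of $f(x)$ and $f(v)$. If it holds and $f(x)=f(v)=i$, then $xv$ is a bridge of $H_i$. A graph has at most as many bridges as vertices, so
\[
\frac1{r^2}\sum_{x\in U}\E|L_i(x)|\le\frac{2|U|}r.
\]
Consequently some $x\in U$, whose choice does not depend on $f$, satisfies
\begin{equation}\label{eq:cost}
\E\sum_{i=1}^r\left(|\cD_i(x)|+\frac{|L_i(x)|}r\right)\le4r.
\end{equation}

Start with $U=V$, choose such an $x$, delete $x$ and all its neighbors from $U$, and repeat until $U$ is empty. The chosen vertices are independent, so there are at most $a$ rounds. By Markov's inequality, with probability at least $1/2$ the random variables in \eqref{eq:cost} sum to at most $8ar$ over all rounds. In that case the families $\cD_i(x)$ contain at most $8ar$ cores, and these leave at most $8ar^2+a$ vertices undominated.
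\end{proof}

\begin{lemma}\label{lem:stars}
Let $L\subseteq V$.
\begin{enumerate}
\item If $\alpha(\Gamma)\le a$ and $|L|\le9ar^2$, then $L$ can be partitioned into at most $ar(\log r+4)$ cores.
\item If $\Gamma$ has property $\cK_{3r}$ and $|L|\le9r^3$, then $L$ can be partitioned into $O(r^{3/2}\log r)$ cores.
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly remove a largest monochromatic star. Suppose $u$ vertices remain.

(i) By Tur\'an's theorem, some remaining vertex has at least $u/a-1$ remaining neighbors. So there is a monochromatic star with at least $u/(ar)$ vertices. After $\ceiling{ar\log(9r)}$ steps at most $ar$ vertices remain, and we take them as singletons.

(ii) Suppose $u\ge3r$. We count monochromatic triangles on the remaining vertices, once for each color in which they appear. Since $\binom t3\ge t-2$ for all $t\geq 0$, every $3r$ vertices span at least $r$ of them. So there are at least $r\binom u3/\binom{3r}3\ge u^3/(27r^2)$ in total. If $\Delta$ is the largest monochromatic degree, then there are at most $ru\Delta^2/6$. Hence $\Delta\ge u/(3r^{3/2})$, and after $O(r^{3/2}\log r)$ steps fewer than $3r$ vertices remain.
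\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}(i)]
Apply Lemma \ref{lem:sample} to the colored graph $G$ with $a=\alpha(G)$. Partition the set $L$ of undominated vertices by Lemma \ref{lem:stars}(i), and change $f$ on $L$ so that the new cores agree with it. The old cores avoid $L$, so Observation \ref{obs:cores} applies.
\end{proof}

\subsection{From small sets to the whole graph}

The proof in \cite{BKS} that $r$ trees suffice for a cover applies Alon's set-pair inequality \cite{Alon} to the monochromatic components. We cannot use whole components, as one vertex may be needed to connect several of them. Instead we find vertices one at a time, labeling the earlier ones afresh at each step. We then use a dimension argument in which only connections through earlier vertices matter.

\begin{definition}
Let $W\subseteq V$ be linearly ordered. The \textbf{roots} of a set $A\subseteq W$ are its first $\min\{K,|A|\}$ elements. We call $A$ a \textbf{$K$-fan} of color $i$ if every root is adjacent in $\Gamma_i$ to all other elements of $A$.
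\end{definition}

Every clique of $\Gamma_i$, including the empty set, is a $K$-fan. A $K$-fan with at most $K$ elements is a clique.

\begin{lemma}\label{lem:helly}
Let $C_0$ be a sufficiently large absolute integer constant. Let $s\ge1$, $m=C_0r^4s^3(s+1)^r$, and $K=r\ceiling{30\log m}$. Suppose every linearly ordered set of at most $m$ vertices can be partitioned into $K$-fans, $s$ of each color. Then $V$ is dominated by pairwise disjoint cores, at most $s$ of each color, with at most $m$ vertices in total.
\end{lemma}

\begin{proof}
Suppose there are no such cores. Put $\Delta=rsK(\log_2(sm)+2)$. Since $\log m=O(rs\log C_0)$, we have $\Delta=O(r^4s^3\log^2C_0)$. So for large $C_0$,
\begin{equation}\label{eq:m}
m>(\Delta+1)(s+1)^r.
\end{equation}

\noindent\textbf{Step 1: A sequence of undominated vertices.}
For $j\in[m]$, let $f_j:[j-1]\to[r]$ be independent uniformly random maps. We construct distinct vertices $v_1,\dots,v_m$, and we identify $v_h$ with its index $h$.

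At time $j$, before looking at $f_j$, choose a partition $\cF_j$ of the ordered set $[j-1]$ into $K$-fans, $s$ of each color. Call a fan \emph{large} if it has at least $K$ elements. If for some $i$ a large fan of color $i$ has no root in $f_j^{-1}(i)$, we abort. Otherwise, for each large fan $A$ of color $i$, let $D_A$ be the component of $\Gamma_i[f_j^{-1}(i)]$ containing the roots of $A$ with label $i$. This core dominates $A$, and any two such cores are equal or disjoint. Each of the other fans is a clique, so its vertices outside all the sets $D_A$, if there are any, form a core. We now have disjoint cores inside $[j-1]$, at most $s$ of each color, which dominate $[j-1]$. Let $v_j$ be a vertex which they do not dominate.

Call $u,u'\in[j-1]$ \emph{$(i,j)$-linked} if, with probability at least $1-m^{-6}$, a $\frac1r$-random subset of $[j-1]$ contains the interior of a $u$--$u'$ path in $\Gamma_i$. This is determined before $f_j$ is revealed. With positive probability all of the following hold.
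\begin{enumerate}[label=(\alph*)]
\item We never abort.
\item For all $i$ and $j$, every $(i,j)$-linked pair is joined by a path in $\Gamma_i$ with interior in $f_j^{-1}(i)$.
\item For all $i$ and all $K$-sets $Z,Y\subseteq[m]$ with $\max Z<\min Y$, there are $h\in Z$ and $j\in Y$ with $f_j(h)=i$.
\end{enumerate}
Indeed, the probability of a failure is at most $mrse^{-K/r}+rm^3\cdot m^{-6}+rm^{2K}e^{-K^2/r}<1$. Fix such an outcome.

\medskip\noindent\textbf{Step 2: Marking unreliable incidences.}
For each color $i$, let $B_i$ be the bipartite incidence graph between $[m]$ and the $sm$ fans of color $i$ in $\cF_1,\dots,\cF_m$, all regarded as distinct objects. We mark edges of $B_i$ in two ways.

First, mark the edge $jA$ unless $A$ has a root $h<j$ with $f_j(h)=i$. By (c), this marks fewer than $K$ edges from $A$ to non-roots, and so at most $2K$ edges at $A$.

Second, we split the fans along small cuts, much as in \cite{BK}. Begin with all fans of color $i$ in a single part, and do the following for $j=m,m-1,\dots,1$. Suppose some part can be split into nonempty sets $X',X''$, with $|X'|\le|X''|$, so that fewer than $K$ indices $h<j$ have $B_i$-neighbors in both. Make this split, and mark all edges between $X'$ and the at most $K$ indices $h\le j$ having neighbors in both. Repeat until no such split exists, and call the resulting partition $\cP_{i,j}$. By construction,
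\begin{enumerate}[label=(\alph*),start=4]
\item for each $h\le j$, the unmarked edges at $h$ all go to one part of $\cP_{i,j}$, and
\item however a part of $\cP_{i,j}$ is split into two nonempty sets, at least $K$ indices $h<j$ have $B_i$-neighbors in both.
\end{enumerate}
A fan lies on the smaller side of at most $\log_2(sm)$ splits. So for each $j$, at most $\Delta$ marked edges meet the fans of $\cF_j$.

\medskip\noindent\textbf{Step 3: Separation.}
We claim that \emph{no path of unmarked edges in $B_i$ joins $j$ to a fan of $\cF_j$ while using only indices $h\le j$.}

Suppose such a path starts with the edge $jA'$ and ends at $A\in\cF_j$. Since $j\notin A$, we have $A\ne A'$. By (d), $A$ and $A'$ lie in the same part $X$ of $\cP_{i,j}$. By (e), every fan in $X$ has at least $K$ elements in $[j-1]$, so it is large and its roots lie in $[j-1]$. By (a), $A$ has a root $u$ with $f_j(u)=i$. Since $jA'$ is unmarked, $A'$ has a root $u'$ with $f_j(u')=i$. We show that $u$ and $u'$ are equal or $(i,j)$-linked.

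A set $R\subseteq[j-1]$ divides $X$ into classes according to the components of $B_i[R\cup X]$. Suppose there are $c\ge2$ classes, and add a $\frac1K$-random subset of $[j-1]$ to $R$. By (e), each class merges with another with probability at least $1-(1-1/K)^K\ge1/2$. So the new number $c'$ of classes satisfies $\E c'\le3c/4$, and hence $\E[c'-1]\le\frac34(c-1)$. A $\frac1r$-random set $R$ can be coupled to contain the union of $K/r$ independent $\frac1K$-random sets. Thus, except with probability
\[
sm(3/4)^{K/r}+sme^{-K/r}\le m^{-6},
\]
there is only one class and $R$ contains a root of every fan in $X$. In that case each set $F\cap R$ with $F\in X$ is connected in $\Gamma_i$, and so is the union of these sets. This union dominates $u$ and $u'$, so they are equal or $(i,j)$-linked.

By (b) we get $u'\in D_A$. But $v_j\in A'$ is adjacent in $\Gamma_i$ to the root $u'$, which contradicts the choice of $v_j$. This proves the claim.

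\medskip\noindent\textbf{Step 4: The dimension argument.}
Say that $h<j$ \emph{conflict} if the edge from $h$ to the fan of $\cF_j$ containing it is marked. Each $j$ conflicts with at most $\Delta$ smaller indices. Greedy coloring therefore gives a conflict-free set $J\subseteq[m]$ with $|J|\ge m/(\Delta+1)$.

Consider tuples $z=(z_1,\dots,z_r)$ of functions $z_i:V(B_i)\to\mathbb R$. For $0\le j\le m$, let $E_j$ be the vector space of tuples such that $z_i(h)=z_i(A)$ whenever $hA$ is an unmarked edge of $B_i$ with $h\le j$. Define polynomials
\[
g_t^z(y_1,\dots,y_r)=\prod_{i=1}^r\ \prod_{\substack{A\in\cF_t\\ \text{of color }i}}\big(y_i-z_i(A)\big),
\]
and let
\[
d_j=\max_{z\in E_j}\ \dim\operatorname{span}\{g_t^z:t\in J,\ t>j\}.
\]
Each $g_t^z$ has degree $s$ in every variable, so $d_0\le(s+1)^r$. Since $E_j\subseteq E_{j-1}$, we have $d_j\le d_{j-1}$.

Now let $j\in J$. The maximum defining $d_j$ is attained wherever a certain minor, which is a nonzero polynomial on $E_j$, does not vanish. For each $A\in\cF_j$ of color $i$, the linear form $z_i(j)-z_i(A)$ is also nonzero on $E_j$. To see this, let $z_i$ be the indicator of the component of $j$ in the graph of unmarked edges of $B_i$ with index at most $j$, and use Step 3. So we can choose $z\in E_j$ attaining $d_j$ at which none of these forms vanishes.

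At the point $(z_1(j),\dots,z_r(j))$, the polynomial $g_j^z$ is nonzero. However, every $g_t^z$ with $t\in J$ and $t>j$ vanishes there, because $j$ and $t$ do not conflict. Thus $d_{j-1}\ge d_j+1$. It follows that $|J|\le(s+1)^r$, contradicting \eqref{eq:m}.
\end{proof}

When $k<m$, we obtain the required fans by a sample compression argument of the kind introduced by Littlestone and Warmuth \cite{LiW}.

\begin{lemma}\label{lem:compress}
Suppose $\Gamma$ has property $\cK_k$ with $k\ge2$. Let $K\ge1$ and $\delta=2rK\log(k+1)/k$. Every linearly ordered set $U\subseteq V$ contains disjoint $K$-fans, one of each color, which cover all but at most $\delta|U|$ of its vertices.
\end{lemma}

\begin{proof}
We may assume that $U\neq\emptyset$ and $\delta<1$, so $k>2rK$. A \emph{seed} is a sequence of disjoint sets $Z_1,\dots,Z_r\subseteq U$, where $Z_i$ is a clique of $\Gamma_i$ of size at most $K$. It \emph{catches} $v$ if $v\in\bigcup_iZ_i$, or if for some $i$ with $|Z_i|=K$ the vertex $v$ comes after all of $Z_i$ and is $\Gamma_i$-adjacent to all of $Z_i$. The vertices caught by a seed can be partitioned into $K$-fans, one of each color. So suppose that every seed catches fewer than $(1-\delta)|U|$ vertices of $U$.

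Sample $u_1,\dots,u_k\in U$ uniformly and independently. By property $\cK_k$, the sampled vertices can be partitioned into cliques, one of each color. The roots of these cliques form a seed which catches the whole sample. Such a seed is described by a list of $rK$ symbols, each a position in $[k]$ or a blank. Fix a list and condition on the samples at its positions. If these form a seed, then it catches the at least $k/2$ other samples with probability less than $e^{-\delta k/2}$. Hence $1<(k+1)^{rK}e^{-\delta k/2}=1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:middle}
Let $r$ be sufficiently large, let $r^{20}\le k\le e^r$, and put $x=r/\log k$. If $\Gamma$ has property $\cK_k$, then $V$ is dominated by $O(rx\log(2x))$ pairwise disjoint cores with at most $r^{4r}$ vertices in total.
\end{corollary}

\begin{proof}
Let $s=\ceiling{30x\log(2x)}$, and take $m$ and $K$ from Lemma \ref{lem:helly}. As $1\le x\le r/(20\log r)$, we have $s+1\le32x^2\le\min\{r^2,(2x)^5\}$. For large $r$ we have $C_0r^4s^3\le2^r$, and so
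\[
m\le(s+1)^{2r}\le\min\{r^{4r},(2x)^{10r}\}.
\]
Hence $K\le r^3$, and the number $\delta$ in Lemma \ref{lem:compress} is at most $k^{-1/2}$. Applying that lemma $s$ times to an ordered set of at most $m$ vertices leaves at most $mk^{-s/2}\le m(2x)^{-15r}<1$ vertices uncovered. So Lemma \ref{lem:helly} applies.
\end{proof}

\section{Robust connections and basic applications}\label{sec:robust}

\begin{definition}
Let $G$ be an $r$-colored graph on a set $V$ of $n$ vertices, and let $0<q<1$. The $r$-colored multigraph $\Gamma(G,q)$ on $V$ has an edge $uv$ of color $i$ if, with probability at least $1-n^{-3}$, a $q$-random subset of $V$ contains the interior of a $u$--$v$ path of color $i$ in $G$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $M\ge27r^3$ be an integer and $q=\frac1{r(M+1)}$. Let $G$ be an $r$-colored graph on $n>2/q$ vertices, and let $\Gamma=\Gamma(G,q)$.
\begin{enumerate}
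\item If $\alpha(\Gamma)\le3r$, then $G$ has a partition into at most $3r^2(\log r+12)$ monochromatic trees.
\item If $\Gamma$ has property $\cK_{3r}$, then $G$ has a partition into $O(r^2)$ monochromatic trees.
\item If $V$ is dominated by pairwise disjoint cores of $\Gamma$ with at most $M$ vertices in total, then $G$ has a partition into monochromatic trees with at most as many trees as cores in each color.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f:V\to[r]$ and $g:V\to[M+1]$ uniformly and independently. Each set $f^{-1}(i)\cap g^{-1}(t)$ is $q$-random. So with probability at least $1-r(M+1)/n>1/2$, for all $i$ and $t$ the ends of every edge of $\Gamma_i$ are joined in $G$ by a path of color $i$ with interior in $f^{-1}(i)\cap g^{-1}(t)$. Fix an outcome in which this holds and $f$ satisfies the conclusion of Lemma \ref{lem:sample} for $\Gamma$ with $a=\alpha(\Gamma)$.

In each case we find a family $\cD$ of cores of $\Gamma$ which dominates $V$ and agrees with a labeling $f'$ differing from $f$ on at most $M$ vertices. In (i) and (ii) we take the cores from Lemma \ref{lem:sample}. We then partition the at most $27r^3$ undominated vertices using the corresponding part of Lemma \ref{lem:stars}, recalling that $\alpha(\Gamma)\le r$ in (ii), and relabel these vertices. In (iii) we relabel the vertices of the given cores. In all cases $\cD$ has the required size.

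There is some $t$ such that $f'=f$ on $g^{-1}(t)$. So the ends of every edge of $\Gamma_i$ are joined in $G$ by a path of color $i$ with interior in $f'^{-1}(i)$. Hence each $D\in\cD$ of color $i$ lies in a single component of $G_i[f'^{-1}(i)]$, where $G_i$ is the graph of edges of color $i$. This component dominates in $G$ every vertex which $D$ dominates in $\Gamma$. Now apply Observation \ref{obs:cores} to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
Let $M=\max\{27r^3,r^{4r},k\}$, $q=\frac1{r(M+1)}$, and $C=3r^k/q$. Fix an $r$-coloring of $G$ and let $\Gamma=\Gamma(G,q)$. For any set $S$ of $k$ vertices, at least $3\log n/q$ common neighbors of $S$ send the same pattern of colors to $S$. A $q$-random set misses all of them with probability at most $n^{-3}$. So the vertices of $S$ receiving color $i$ in this pattern form a clique of $\Gamma_i$. Thus $\Gamma$ has property $\cK_k$.

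For (ii), apply Lemma \ref{lem:helly} with $s=1$, followed by Lemma \ref{lem:transfer}(iii). For (i), if $r$ is large and $k\ge r^{20}$, apply Corollary \ref{cor:middle} and Lemma \ref{lem:transfer}(iii). If $r$ is bounded or $k<r^{20}$, then $\frac{r^2}{\log k}\log\frac{2r}{\log k}=\Omega(r^2)$, and Lemma \ref{lem:transfer}(ii) suffices.
\end{proof}

\section{Lemmas for random graphs}\label{sec:randomlem}

We begin with two known facts.

\begin{lemma}[Lemmas 6.1 and 6.4(ii) in \cite{BD}]\label{lem:BD}
Let $s>k\ge1$ be fixed integers.
\begin{enumerate}
\item If $p\ge(9k\log n/n)^{1/k}$, then a.a.s.\ every $k$ vertices of $\gnp$ have at least $np^k/2$ common neighbors.
\item There is $c>0$ such that if $p\le(c\log n/n)^{1/k}$, then a.a.s.\ $\gnp$ has an independent set of size $s$ in which no vertex of the graph has more than $k-1$ neighbors.
\end{enumerate}
\end{lemma}

Near $p=(\log n/n)^{1/r}$, a typical set of $r+1$ vertices has no common neighbor, so we must use longer paths. The next lemma is the cascade argument of Buci\'c, Kor\'andi, and Sudakov \cite{BKS}, which builds on \cite{KMNSS}. We include the proof because we need a polynomially small failure probability.

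\begin{lemma}\label{lem:cascade}
For all $r\ge2$ and $q,L>0$ there is $C$ such that the following holds for large $n$. Let $G\sim\gnp$ with $p\ge(C\log n/n)^{1/r}$, and let $S$ and $X$ be fixed disjoint vertex sets with $|S|=3r-1$ and $|X|\ge qn/2$. With probability at least $1-n^{-L}$, every $r$-coloring of $G[S\cup X]$ has a monochromatic path between two vertices of $S$.
\end{lemma}

\begin{proof}
The property is increasing, so we may assume $p=(C\log n/n)^{1/r}$. If $C$ is large, then with probability at least $1-n^{-L}$,
\begin{enumerate}[label=(\alph*)]
\item every $r$ vertices of $S$ have a common neighbor in $X$;
\item for all $T\in\binom S{r-1}$ and $A\subseteq X$ with $1\le|A|\le1/p$, at least $20\,r!\,|A|\log n$ vertices of $X\setminus A$ are adjacent to all of $T$ and to some vertex of $A$;
\item there is an edge between any two disjoint sets of size at least $10\log n/p$.
\end{enumerate}
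Indeed, (a) fails with probability at most $2^{3r}n^{-qC/2}$. The number of vertices in (b) is binomial with mean at least $\frac{qn}4\cdot p^{r-1}\cdot\frac{p|A|}2=\frac{qC}8|A|\log n$. So (b) fails with probability at most $2^{3r}\sum_{a\ge1}n^{a-qCa/64}$. With $b=\ceiling{10\log n/p}$, (c) fails with probability at most $n^{2b}e^{-pb^2}\le n^{-8b}$.

Assume (a)--(c), and suppose some coloring has no monochromatic path between two vertices of $S$. Fix $S'\subseteq S$ of size $2r-1$. Call $A\subseteq X$ \emph{rainbow} if there are distinct \emph{witnesses} $w_1,\dots,w_r\in S'$ such that, for every $i$, the component of color $i$ containing $w_i$ contains $A$. No vertex sends two edges of the same color to $S$, so (a) gives a rainbow singleton.

Let $A$ be rainbow with $1\le|A|\le1/p$, and apply (b) with $T=S'\setminus\{w_1,\dots,w_r\}$. Each vertex $u$ obtained sends $r-1$ distinct colors to $T$. If an edge from $u$ to $A$ has color $i$, then $u$ is connected to $w_i$ in color $i$. So $i$ is the color which $u$ does not send to $T$. At least $20|A|\log n$ of these vertices send the same pattern of colors to $T$, and they form a rainbow set with witnesses $T\cup\{w_i\}$. Subsets of rainbow sets are rainbow. By iterating we therefore obtain a rainbow set of size $\floor{1/p}$, and then one of size at least $10\log n/p$.

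Remove the $r$ witnesses of this set from $S$, and repeat the argument with the remaining $2r-1$ vertices as $S'$. The two resulting sets lie in different components in every color. So they are disjoint and have no edge between them, contradicting (c).
\end{proof}

\begin{lemma}\label{lem:indep}
For all $r\ge2$ and $0<q<1$ there is $C$ such that if $p\ge(C\log n/n)^{1/r}$, then a.a.s.\ every $r$-coloring of $G\sim\gnp$ satisfies $\alpha(\Gamma(G,q))\le3r-2$.
\end{lemma}

\begin{proof}
Let $R$ be a $q$-random vertex set, independent of $G$. For a set $S$ of $3r-1$ vertices, let $\beta(S)$ be the probability, given $G$, that $G[S\cup R]$ has an $r$-coloring with no monochromatic path between two vertices of $S$. Lemma \ref{lem:cascade} with $L=30r^3$ and $X=R\setminus S$, together with the Chernoff bound for $|X|$, gives $\E\beta(S)\le2n^{-30r^3}$. By Markov's inequality and a union bound, a.a.s.\ $\beta(S)\le n^{-15r^3}$ for all $S$.

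Fix such a graph $G$ and any $r$-coloring of it, and suppose $S$ is independent in $\Gamma(G,q)$. For distinct $u,v\in S$ and $i\in[r]$, consider the event that no $u$--$v$ path of color $i$ has its interior in $R$. These are at most $5r^3$ decreasing events, each of probability greater than $n^{-3}$. By Harris's inequality \cite{Har}, the probability that they all occur is at least the product of their probabilities, which exceeds $n^{-15r^3}$. When they all occur, $G[S\cup R]$ has no monochromatic path between two vertices of $S$, since a shortest such path would have its interior in $R$. So $\beta(S)>n^{-15r^3}$, a contradiction.
\end{proof}

\section{Monochromatic trees in random graphs}\label{sec:proofs}

\subsection{Upper bounds on the tree partition number}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), take $M=27r^3$ and $q=\frac1{r(M+1)}$. Since $k\ge r$, we have $p\ge(C\log n/n)^{1/r}$ for large $n$. The result follows from Lemma \ref{lem:indep} and Lemma \ref{lem:transfer}(i).

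By Lemma \ref{lem:BD}(i), a.a.s.\ every $k$ vertices have at least $\frac C2\log n$ common neighbors. So for large $C$, parts (ii) and (iii) follow from Theorem \ref{thm:common}.
\end{proof}

\subsection{Lower bounds on the tree partition number}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $r'=\floor{(r-1)/d}$, and let $N$ be given by Theorem \ref{thm:alpha}(ii) for $r'$ colors. For large $r$ we have $(r-d)N>r+d$. Apply Lemma \ref{lem:BD}(ii) with $k=r+d$ and $s=(r-d)N$. By Observation \ref{obs:plant}, a.a.s.
\[
\tp_r(\gnp)\ge(r-d)\cdot10^{-5}r'\log r'\ge10^{-6}d^{-1}r^2\log r.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

We have not determined the exact threshold for a partition into $r$ trees. Let $k(r)$ be the least integer $k$ such that, for some $C$, a.a.s.\ $\tp_r(\gnp)\le r$ whenever $p\ge(C\log n/n)^{1/k}$. By \cite{BKS} and Theorem \ref{thm:main}(iii), $k(r)$ lies between $\Omega(2^r/\sqrt r)$ and $O(r^42^r)$. For covers the upper bound is $2^r$, so a gap remains there as well.

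\begin{problem}
Determine the order of magnitude of $k(r)$. Is $k(3)=4$, as it is for covers?
\end{problem}

When $k$ is superlinear but subexponential in $r$, Theorem \ref{thm:main}(ii) and the lower bound in \eqref{eq:BKS} differ by a factor of order $\log(2r/\log k)$. The same factor separates the known bounds for covers of graphs with large minimum degree \cite{DP}.

\begin{problem}
For $k\ge3r$ and $p$ as in \eqref{eq:BKS}, is it true that a.a.s.\ $\tp_r(\gnp)=O(\tc_r(\gnp))$?
\end{problem}

Finally, the tree partition number is $\Theta(r^2\log r)$ when $k=r+O(1)$ and $\Theta(r^2)$ when $k=3r$. We do not know where the change takes place.

\begin{problem}
Determine the order of magnitude of $\tp_r(\gnp)$ for $p=(C\log n/n)^{1/k}$ throughout the range $r\le k\le3r$.
\end{problem}

\end{document}
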